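\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\gof}{\mathrm{gof}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Testing and estimation in the Gaussian sequence model\\ over general convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

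\begin{abstract}
We consider the Gaussian sequence model with mean in a compact convex set $\Gamma\subset\ell_2$. For orthosymmetric $\Gamma$, Jia and Polyanskiy proved that the sample complexities of estimation and goodness-of-fit testing satisfy $n_\est\lesssim\epsilon^2n_\gof^2$ up to a logarithm of the dimension. We prove this inequality with no logarithm and for every convex $\Gamma$. The null is the worst-case one in general, and can be taken at the origin when $\Gamma=-\Gamma$. We also find a two-sided relation between testing and estimation that holds for all convex sets, and we determine the region of likelihood-free hypothesis testing (LFHT) up to universal constants for all centrally symmetric convex sets. Along the way we show that the second moment method loses asymptotically at most a factor of $2$ in the detection threshold, which is optimal.
\end{abstract}

\tableofcontents

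\section{Introduction}

Let $\Gamma$ be a non-parametric model. How does the number of samples $n_\est(\Gamma,\epsilon)$ needed to learn an unknown member of $\Gamma$ to accuracy $\epsilon$ compare with the number $n_\gof(\Gamma,\epsilon)$ needed to tell a given member from all those at distance at least $\epsilon$? Gerber and Polyanskiy \cite{GP24} noticed that several classical models obey
\begin{equation}\label{eq:gp}
n_\gof(\Gamma,\epsilon)^2\asymp \frac{n_\est(\Gamma,\epsilon)}{\epsilon^2}.
\end{equation}

Jia and Polyanskiy \cite{JP25} examined \eqref{eq:gp} in the Gaussian sequence model, where one observes samples from $\calN(\theta,I)$ with $\theta\in\Gamma$. They pointed out that it fails for the $\ell_1$-body
\begin{equation}\label{eq:body}
\Gamma_1=\Big\{\theta:\ \sum_{i\ge1}i\,|\theta_i|\le1\Big\},
\end{equation}
but that one direction nearly survives. Their main result \cite[Theorem 3.1]{JP25} states that if $\Gamma\subset\RR^D$ is compact, convex and orthosymmetric, and the null is the origin, then
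\begin{equation}\label{eq:jp}
n_\gof\Big(\Gamma,\frac{\epsilon}{\sqrt2}\Big)^2\ge\frac1{64\log(2D)}\cdot\frac{n_\est(\Gamma,\epsilon)}{\epsilon^2}.
\end{equation}
In infinite dimension, $D$ is replaced by a coordinate-wise Kolmogorov dimension. Both the logarithm and the symmetry assumption come from their use of coordinate-wise soft thresholding. This paper shows that neither is needed, and identifies what should replace \eqref{eq:gp}.

\subsection{Our Contribution}

Our first result (Theorem~\ref{thm:main}) is that for every compact convex $\Gamma\subset\ell_2$ and every $\rho<1$,
\begin{equation}\label{eq:intro}
\sup_{\theta_0\in\Gamma}n_\gof(\Gamma,\theta_0,\rho\epsilon)^2\ge c_\rho\,\frac{n_\est(\Gamma,\epsilon)}{\epsilon^2},
\end{equation}
where $\theta_0$ is the null and $c_\rho>0$ depends only on $\rho$. One can take $\theta_0=0$ if $\Gamma$ is orthosymmetric, and also if $\Gamma=-\Gamma$ and $\rho<1/\sqrt2$. In particular \eqref{eq:jp} holds with a universal constant in place of $64\log(2D)$. The bound is attained by Euclidean balls, and each range of $\rho$ is optimal up to its endpoint. The hard instances of the testing problem are built from the posterior distribution of the estimation problem.

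Second, we give a two-sided relation (Theorem~\ref{thm:two}). Let $S$ be the set of points of $\Gamma$ at distance exactly $\epsilon$ from $\theta_0$. On $S$ the constant estimator $\theta_0$ has squared error $\epsilon^2$. Write $\epsilon^2-\Delta(n)$ for the minimax risk on $S$ with $n$ samples. Then for every convex $\Gamma$ and every null,
\[
n_\gof\asymp\inf\{n:\ \Delta(n)\ge1/n\}.
\]
A key step, Theorem~\ref{thm:second}, holds for an arbitrary compact set of alternatives. If the second moment of the likelihood ratio diverges for all priors at sample size $n$, then a consistent test exists at sample size $(2+\eta)n$, for any $\eta>0$. The previous constant was $4$ \cite{ZW26}, and $2$ cannot be improved.

Third, the same function $\Delta$ describes LFHT with $n$ simulated and $m$ real samples. For every centrally symmetric convex $\Gamma$, the feasible region is
\[
\big\{(m,n):\ \Delta(n)\ge1/\min(m,n)\big\},
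\]
up to universal constants in $m,n$ and a factor of $2$ in $\epsilon$ (Theorem~\ref{thm:lfht}). In \cite{JP25} the region was found for quadratically convex orthosymmetric sets and for $\ell_p$-bodies, up to logarithms. For sets with no symmetry we prove that LFHT is equivalent to two-sample testing at level $e^{-n/m}$ when $m\le n$ (Theorem~\ref{thm:ts}). We do not obtain a formula in terms of $\Delta$ for such sets.

\subsection{Related Works}

\emph{Gaussian sequence model: } The minimax estimation rate over a bounded convex set is determined by local metric entropy \cite{Ney23a}. For quadratically convex orthosymmetric sets, \eqref{eq:gp} follows from \cite{DLM90,Ney23b}. Testing rates for $\ell_p$-bodies are in \cite{Bar02}. Testing at the apex of a cone \cite{WWG19} shows that a particular null can be much easier than \eqref{eq:gp} predicts.

\emph{Second moment method: } This method is due to Ingster; see \cite{IS03}. Abdalla, Paouris and Vershynin \cite{APV26} proved that it is tight up to constants for sets satisfying a regularity condition. Zheng and Wang \cite[Theorem 2]{ZW26} removed the condition. In the notation of Section~\ref{sec:prelim}, they show that $4n$ samples make both errors at most $e^{-\Lambda_T(n)/2}$. Tightness up to a constant is thus their result, and Theorem~\ref{thm:second} supplies the optimal constant at fixed power. They also use a dual certificate for the minimal second moment, and they describe a test based on complex polynomials for their block models.

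\emph{Likelihood-free hypothesis testing: } The minimax formulation is from \cite{GP24}, where the range $m\ge n$ is related to two-sample testing at constant level. The first half of Theorem~\ref{thm:ts} uses the familiar classifier-accuracy test; see \cite{GHP23}.

\emph{Techniques: } Choosing a time at which the Bayes risk decreases slowly is the idea behind pinning lemmas and their Gaussian versions \cite{Mon08,Eld20,EM22}. The I-MMSE formula \cite{GSV05} is a standard bridge between detection and estimation for a fixed prior; see for example \cite{NZ20}. Our certificates belong to Bargmann's space of entire functions \cite{Bar61}. Lemma~\ref{lem:ball} is an elementary relative of the Carbery--Wright inequality \cite{CW01}, and the Lipschitz property in Lemma~\ref{lem:smooth} goes back to \cite{BL96}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes definitions and standard facts. Section~\ref{sec:gof} compares testing with estimation, and Section~\ref{sec:lfht} treats LFHT. The proofs are in Appendices~\ref{app:gof} and~\ref{app:lfht}.

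\subsection{Notations}
The norm $\|\cdot\|$ is Euclidean. The letters $G,G'$ denote independent standard Gaussian vectors, and $\Phi$ is the standard normal distribution function. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants. The bracket $\ip{\cdot}{\cdot}$ is extended bilinearly to complex vectors.

\section{Preliminaries and notation}\label{sec:prelim}

\textbf{Gaussian Sequence Model. } All parameter sets are compact subsets of $\RR^D$, $1\le D\le\infty$, where $D=\infty$ refers to $\ell_2$. By sufficiency, $n$ samples from $\calN(\theta,I)$ amount to one observation $\sqrt n\,\theta+G$. We call its law $P^n_\theta$, and write $P^n_\pi$ for the mixture over a prior $\pi$. We allow any real $n>0$, and tests may be randomized. An observation with $n+n'$ samples is equivalent to two independent ones with $n$ and $n'$ samples. A set is \emph{orthosymmetric} if it is invariant under all sign changes of the coordinates.

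\medskip\noindent\textbf{Density Estimation. } Let $R(T,n)=\inf_{\hat\theta}\sup_{\theta\in T}\EE\|\hat\theta-\theta\|^2$ be the minimax risk on $T$ with $n$ samples. Set $n_\est(\Gamma,\epsilon)=\inf\{n>0:R(\Gamma,n)\le\epsilon^2\}$. The Bayes risk of a prior $\pi$ is denoted $e_\pi(n)$; it is non-increasing in $n$.

\medskip\noindent\textbf{Goodness of Fit Testing. } For $\theta_0\in\Gamma$, let $n_\gof(\Gamma,\theta_0,\epsilon)$ be the infimum of those $n$ for which $\theta=\theta_0$ can be tested against $\{\theta\in\Gamma:\|\theta-\theta_0\|\ge\epsilon\}$ with both worst-case errors at most $1/4$. The quantity in \eqref{eq:jp} is the case $\theta_0=0$. We put $n^*_\gof(\Gamma,\epsilon)=\sup_{\theta_0\in\Gamma}n_\gof(\Gamma,\theta_0,\epsilon)$.

\medskip\noindent\textbf{Likelihood Free Hypothesis Testing. } Here $\theta^1,\theta^2\in\Gamma$ are unknown and satisfy $\|\theta^1-\theta^2\|\ge\epsilon$. We receive $n$ samples $X$ with mean $\theta^1$, $n$ samples $Y$ with mean $\theta^2$, and $m$ samples $Z$ with mean $\theta\in\{\theta^1,\theta^2\}$. The pair $(m,n)$ is \emph{feasible} if some test decides which of the two is $\theta$ with worst-case error at most $1/4$.

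\medskip\noindent\textbf{Overlap Exponent and Estimation Gain. } For a compact set $T$ define
\[
\Lambda_T(n)=\min_{\mu}\ \log\iint e^{n\ip v{v'}}\,d\mu(v)\,d\mu(v'),
\]
where $\mu$ ranges over probability measures on $T$. By weak continuity, the infimum over finitely supported $\mu$ has the same value. For $\theta_0\in\Gamma$ let
\[
S(\theta_0,\epsilon)=\{\theta-\theta_0:\ \theta\in\Gamma,\ \|\theta-\theta_0\|=\epsilon\},\qquad
\Lambda_{\theta_0,\epsilon}=\Lambda_{S(\theta_0,\epsilon)},\qquad
\Delta_{\theta_0,\epsilon}(n)=\epsilon^2-R(S(\theta_0,\epsilon),n).
\]
Both functions are $+\infty$ if the slice $S(\theta_0,\epsilon)$ is empty. Otherwise $\Lambda_{\theta_0,\epsilon}(n)\le n\epsilon^2$ and $\Delta_{\theta_0,\epsilon}(n)\le\epsilon^2$. If $\Gamma$ is convex, then every $\theta\in\Gamma$ with $\|\theta-\theta_0\|\ge\epsilon$ equals $\theta_0+\lambda v$ for some $v\in S(\theta_0,\epsilon)$ and $\lambda\ge1$.

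\medskip\noindent\textbf{Standard Facts. }
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} We have $1+\chi^2(P^n_\mu\|P_0^n)=\iint e^{n\ip v{v'}}d\mu\,d\mu$ \cite{IS03}, and $\KL\le\log(1+\chi^2)$. By Cauchy--Schwarz, a test with $n$ samples and power at least $\beta$ on $T$ has level at least $\beta^2e^{-\Lambda_T(n)}$ at $0$. In particular, errors at most $1/4$ force $\Lambda_T(n)\ge\log(9/4)$.
\item\label{F2} By Jensen's inequality, $\Lambda_T(\lambda n)\ge\lambda\Lambda_T(n)\ge0$ for $\lambda\ge1$.
\item\label{F3} For finitely supported $\pi$, the mutual information between $\theta$ and $n$ samples is $\frac12\int_0^ne_\pi(t)\,dt$ \cite{GSV05}. For any $f$, this information also equals $\frac n2\EE_\pi\|\theta-f\|^2-\KL(P^n_\pi\|P^n_f)$.
\item\label{F4} $R(T,n)=\sup_\pi e_\pi(n)$ over finitely supported priors on $T$. For finite $T$ this is the minimax theorem. It extends to compact $T$ by taking nets, because estimators with values in the closed convex hull of $T$ have equicontinuous risk functions.
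\item\label{F5} If $H\ge0$ and $\EE_QH\le1$, then $\KL(P\|Q)\ge\EE_P\log H$ (Donsker--Varadhan).
\item\label{F6} A $1$-Lipschitz function of $G$ has variance at most $1$ (Poincar\'e inequality).
\end{enumerate}

\section{Goodness-of-Fit and Density Estimation}\label{sec:gof}

\subsection{One-sided Inequality for All Convex Sets}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\ell_2$ be compact and convex, and let $\epsilon>0$. The following bounds hold with $c_\rho>0$ depending only on $\rho$.
\begin{enumerate}[label=(\alph*)]
\item If $0<\rho<1$, then $n^*_\gof(\Gamma,\rho\epsilon)^2\ge c_\rho\,n_\est(\Gamma,\epsilon)/\epsilon^2$.
\item If $\Gamma=-\Gamma$ and $0<\rho<1/\sqrt2$, then $n_\gof(\Gamma,0,\rho\epsilon)^2\ge c_\rho\,n_\est(\Gamma,\epsilon)/\epsilon^2$.
\item If $\Gamma$ is orthosymmetric and $0<\rho<1$, then $n_\gof(\Gamma,0,\rho\epsilon)^2\ge c_\rho\,n_\est(\Gamma,\epsilon)/\epsilon^2$.
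\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Rounding sample sizes up to integers changes only $c_\rho$. Indeed, if $n_\est>0$ then the alternative is nonempty, so $n_\gof\gtrsim\epsilon^{-2}$ and $\epsilon^2\lceil n_\gof\rceil^2\gtrsim1$.

\begin{remark}
The theorem gives a dimension-free entropy bound. Suppose a ball of radius $10\epsilon$ contains $M\ge4$ points of $\Gamma$ at mutual distance at least $4\epsilon$. Fano's inequality gives $n_\est(\Gamma,\epsilon)\gtrsim\epsilon^{-2}\log M$, and hence $n^*_\gof(\Gamma,\epsilon/2)\gtrsim\epsilon^{-2}\sqrt{\log M}$.
\end{remark}

\begin{remark}
The statement is optimal in the following senses.
\begin{enumerate}[label=(\roman*)]
\item For the ball of radius $2\epsilon$ in $\RR^D$, both sides are of order $D/\epsilon^4$.
\item In (a) the null cannot be prescribed in advance, because of the cones in \cite{WWG19,JP25}.
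\item Parts (a) and (c) fail for $\rho>1$. Take the ball of radius $r\in(\epsilon,\rho\epsilon)$ in $\RR^D$. At $\theta_0=0$ the alternative is empty. Otherwise every alternative $\theta_0+v$ satisfies
\[
-2\ip v{\theta_0}\ge\|\theta_0\|^2+\rho^2\epsilon^2-r^2\ge2\|\theta_0\|\sqrt{\rho^2\epsilon^2-r^2},
\]
so a linear test succeeds with a number of samples independent of $D$.
\item Part (b) fails for $\rho>1/\sqrt2$. Take $r\in(\epsilon,\sqrt2\rho\epsilon)$ and $\Gamma=\mathrm{conv}\{\pm r(e_0+e_i):1\le i\le D\}$. Every $v\in\Gamma$ has $\|v\|^2\le r^2/2+3v_0^2/2$, so a test based on the coordinate $v_0$ succeeds with a number of samples independent of $D$.
\end{enumerate}
In (iii) and (iv), $n_\est\to\infty$ as $D\to\infty$. Both sets contain a translate of $T=\{re_1,\dots,re_D\}$. The uniform prior gives $\Lambda_T(2n)\to0$ for fixed $n$, so $R(T,n)\to r^2>\epsilon^2$ by \eqref{eq:sandwich} below. We do not treat the endpoint values of $\rho$.
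\end{remark}

\subsection{The Second Moment Method is Tight up to a Factor of Two}

By \ref{F1}, the level of a test with $n$ samples and constant power is at least of order $e^{-\Lambda_T(n)}$. This level is achieved with slightly more than twice as many samples.

\begin{theorem}\label{thm:second}
For all $\eta,\delta\in(0,1]$ there is $C=C(\eta,\delta)$ with the following property. For every compact $T\subset\ell_2$ and $n>0$, there is a test with $(2+\eta)n$ samples whose level at $0$ is at most $Ce^{-\Lambda_T(n)}$ and whose power is at least $1-\delta$ at every $\lambda v$ with $v\in T$, $\lambda\ge1$.
\end{theorem}

The proof is in Appendix~\ref{app:second}. Letting $\delta\to0$ slowly, we see that whenever $\Lambda_T(n)\to\infty$ along a sequence of problems, $(2+\eta)n$ samples make both errors tend to zero.

The constant $2$ is optimal. For $T=\{e_1,\dots,e_D\}$ we have $\Lambda_T(n)=\log(1+(e^n-1)/D)$, which diverges at $n=(1+\eta)\log D$. Yet no test is asymptotically better than guessing with $(2-\eta)\log D$ samples \cite{IS03}.

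\subsection{Testing-Estimation Equivalence for All Convex Sets}

\begin{theorem}\label{thm:two}
Let $T$ be a compact subset of the sphere $\{\|v\|=\epsilon\}$, and put $\Delta(n)=\epsilon^2-R(T,n)$. Then for all $n>0$,
\begin{equation}\label{eq:sandwich}
\Lambda_T(n/2)\le\frac n2\,\Delta(n)\le\Lambda_T(2n).
\end{equation}
Consequently, for every compact convex $\Gamma$, every $\theta_0\in\Gamma$ and every $\epsilon>0$,
\[
n_\gof(\Gamma,\theta_0,\epsilon)\asymp\inf\{n>0:\ \Delta_{\theta_0,\epsilon}(n)\ge1/n\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:two}. For a large ball in $\RR^D$ centered at $\theta_0=0$, one has $\Delta(n)\asymp\min(\epsilon^2,n\epsilon^4/D)$, and the theorem returns $n_\gof\asymp\sqrt D/\epsilon^2$. Relation \eqref{eq:gp} reflects this linear growth of the gain. For the body \eqref{eq:body} the gain grows faster, as Section~\ref{sec:example} shows.

\section{Likelihood Free Hypothesis Testing}\label{sec:lfht}

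\subsection{LFHT and Two-Sample Testing}

In the two-sample problem we receive $n$ samples with mean $\theta^1\in\Gamma$ and $n$ with mean $\theta^2\in\Gamma$, and test $\theta^1=\theta^2$ against $\|\theta^1-\theta^2\|\ge\epsilon$. Let $e^{-\calE(n)}$ be the infimum of the levels of all tests with power at least $1/4$.

\begin{theorem}\label{thm:ts}
There is a universal constant $C_0\ge1$ such that the following holds for every compact $\Gamma\subset\ell_2$ and all $m\le n$.
\begin{enumerate}[label=(\alph*)]
\item If $(m,n)$ is feasible, then $\calE(n')\ge n'/(256m)$ for all $n'\ge257n$.
\item If $\calE(n)\ge C_0n/m$, then $(m,10n)$ is feasible.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:ts}. It uses neither convexity nor symmetry.

\subsection{LFHT and Density Estimation}

\begin{theorem}\label{thm:lfht}
There is a universal constant $C$ such that the following holds for every compact convex $\Gamma\subset\ell_2$ and all $m,n,\epsilon>0$.
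\begin{enumerate}[label=(\alph*)]
\item If $(m,n)$ is feasible, then $\Delta_{\theta_0,\epsilon}(Cn)\ge1/(C\min(m,n))$ for every $\theta_0\in\Gamma$.
\item If $\Gamma=-\Gamma$ and $\Delta_{0,\epsilon/2}(n)\ge1/\min(m,n)$, then $(Cm,Cn)$ is feasible.
\end{enumerate}
\end{theorem}

The next corollary removes both orthosymmetry and the logarithm from \cite[Theorem 4.1]{JP25}.

\begin{corollary}\label{cor:lfht}
Let $\Gamma$ be compact and convex, and suppose $N=n_\est(\Gamma,\sqrt2\epsilon)>0$. Then every feasible pair satisfies
\[
m\gtrsim\frac1{\epsilon^2},\qquad n\gtrsim\frac{\sqrt N}{\epsilon},\qquad mn\gtrsim\frac N{\epsilon^2}.
\]
\end{corollary}

Both results are proved in Appendix~\ref{app:region}.

\subsection{Example}\label{sec:example}

For the body \eqref{eq:body} and small $\epsilon$, it is shown in \cite[Section 4.2]{JP25} that the conditions
\begin{equation}\label{eq:region}
m\gtrsim\epsilon^{-2},\qquad n\gtrsim\epsilon^{-12/5},\qquad mn^{3/2}\gtrsim\epsilon^{-6}
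\end{equation}
are necessary, and that they are sufficient after inserting powers of $\log(1/\epsilon)$. We close this gap.

\begin{proposition}\label{prop:example}
For $\Gamma=\Gamma_1$ and $\epsilon\le1$ we have $\Delta_{0,\epsilon}(n)\gtrsim\min(\epsilon^2,n^{3/2}\epsilon^6)$. Hence \eqref{eq:region}, with large enough constants, implies that $(m,n)$ is feasible.
\end{proposition}

The proof is in Appendix~\ref{app:example}.

\appendix

\section{Analysis of Goodness-of-Fit Testing and Estimation}\label{app:gof}

\subsection{Auxiliary Lemmas}

In this subsection $D<\infty$. Let $W=(G+iG')/\sqrt2$ be a standard complex Gaussian vector. Its law is invariant under $W\mapsto e^{i\varphi}W$. Given $y=\sqrt n\,v+G$, we can draw $G'$ ourselves and form
\begin{equation}\label{eq:complex}
(y+iG')/\sqrt2=\sqrt{n/2}\;v+W.
\end{equation}
This step is the source of the factor $2$.

\begin{lemma}\label{lem:cert}
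Let $T\subset\RR^D$ be compact and nonempty, and put $\Lambda=\Lambda_T(1)$. There is an entire function $F=\sum_{k\ge0}p_k$ of at most exponential growth, with $p_k$ a homogeneous polynomial of degree $k$, such that for $Q=\sum_k|p_k|^2$,
\[
\EE|F(W)|^2=\EE Q(W)=1\qquad\text{and}\qquad F(v)\ge e^{\Lambda/2}\quad\text{for all }v\in T.
\]
Moreover, for every $v\in T$ and $t>0$ there is $k\ge0$ such that
\begin{equation}\label{eq:degree}
|p_k(\lambda v)|\ge(1-e^{-t})(\lambda e^{-t})^ke^{\Lambda/2}\qquad\text{for all }\lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ attain the minimum defining $\Lambda$, and set $F(z)=e^{-\Lambda/2}\int e^{\ip z{v'}}d\nu(v')$. The derivative of the double integral along $(1-s)\nu+s\delta_v$ at $s=0$ is nonnegative. Thus $\int e^{\ip v{v'}}d\nu(v')\ge e^\Lambda$ for every $v\in T$, which is the bound on $F(v)$. Next,
\[
\EE\,e^{\ip Wv+\ip{\overline W}{v'}}=e^{\|v+v'\|^2/4-\|v-v'\|^2/4}=e^{\ip v{v'}},
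\]
so $\EE|F(W)|^2=1$. By Parseval's identity, $Q(w)$ is the average of $|F(e^{i\varphi}w)|^2$ over $\varphi$, so $\EE Q(W)=1$ too. Finally, $\sum_k(1-e^{-t})e^{-kt}=1$, so some $k$ has $p_k(v)\ge(1-e^{-t})e^{-kt}e^{\Lambda/2}$. Homogeneity gives \eqref{eq:degree}.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $z\in\CC^D$. If $f$ is entire of at most exponential growth, then $\EE\log|f(z+W)|\ge\log|f(z)|$. If $f$ is a polynomial of degree at most $k$, then for all $t>0$,
\[
\PP\big(|f(z+W)|\ge e^{-kt}|f(z)|\big)\ge\frac{t^2}{1+t^2}.
\]
\end{lemma}

\begin{proof}
Replace $W$ by $e^{i\varphi}W$ with $\varphi$ uniform, and condition on $W$. The first claim follows from Jensen's formula for $\zeta\mapsto f(z+\zeta W)$.

For the second claim assume $k\ge1$ and $f(z)\ne0$, and factor $f(z+\zeta W)=f(z)\prod_{j=1}^k(1-a_j\zeta)$, allowing $a_j=0$. The Fourier series of $\log|1-ae^{i\varphi}|$ shows that its mean is $\log^+|a|\ge0$ and its variance is
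\[
\frac12\sum_{l\ge1}\frac{\min(|a|,|a|^{-1})^{2l}}{l^2}\le\frac{\pi^2}{12}<1.
\]
By Minkowski's inequality, $\frac1k\sum_j\log|1-a_je^{i\varphi}|$ has nonnegative mean and variance at most $1$. By Cantelli's inequality it is below $-t$ with probability at most $1/(1+t^2)$.
\end{proof}

The next lemma turns any test into a Lipschitz statistic.

\begin{lemma}\label{lem:smooth}
Let $\psi:\RR^D\to[0,1]$ be measurable and not almost everywhere constant, and let $s\in(0,1)$. Put
\[
u(y)=\EE\psi(\sqrt{1-s}\,y+\sqrt s\,G'),\qquad g=\sqrt s\;\Phi^{-1}\circ u.
\]
Then $g$ is $1$-Lipschitz. For $w\in\RR^D$ and $Y=w/\sqrt{1-s}+G$, we have $\EE u(Y)=\EE\psi(w+G)$ and:
\begin{enumerate}[label=(\alph*)]
\item if $\EE\psi(w+G)\ge\beta>0$, then $\EE g(Y)\ge-C_\beta$, where $C_\beta=\sqrt{2/\beta}-\Phi^{-1}(\beta/2)$;
\item if $\EE\psi(w+G)\le\alpha<1/2$, then $\EE g(Y)\le\sqrt s\,\Phi^{-1}(2\alpha)+\sqrt2$.
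\end{enumerate}
\end{lemma}

\begin{proof}
The Neyman--Pearson lemma for two Gaussian shifts says that $x\mapsto\Phi^{-1}(\EE\psi(\sqrt s\,(x+G')))$ is $1$-Lipschitz. Substituting $x=\sqrt{(1-s)/s}\;y$ shows that $g$ is $\sqrt{1-s}$-Lipschitz. The formula for $\EE u(Y)$ is immediate. In case (a), $\PP(u(Y)\ge\beta/2)\ge\beta/2$. In case (b), $\PP(u(Y)\le2\alpha)\ge1/2$. Both bounds now follow from \ref{F6} and Chebyshev's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We may assume $n_\est=n_\est(\Gamma,\epsilon)>0$. Put $\delta=\rho\epsilon$. We prove the following stronger statement, which is used again for LFHT.

\begin{proposition}\label{prop:key}
Let $\Lambda=\inf_{\theta_0\in\Gamma}\Lambda_{\theta_0,\delta}$ in case (a) of Theorem~\ref{thm:main}, and $\Lambda=\Lambda_{0,\delta}$ in cases (b) and (c). There is $C_\rho\ge1$, depending only on $\rho$, such that
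\[
\Lambda(m)\le C_\rho\Big(1+\frac{m^2\epsilon^2}{n_\est}\Big)\qquad\text{for all }m>0.
\]
\end{proposition}

To deduce the theorem, let $m_0=\sqrt{n_\est}/\epsilon$. Then $\Lambda(m_0)\le2C_\rho$, and \ref{F2} gives $\Lambda(m_0/(4C_\rho))\le1/2<\log(9/4)$. By \ref{F1}, for the relevant null there is no test with $m_0/(4C_\rho)$ samples.

Case (a) of the proposition needs a lemma. It handles priors whose distance to the null is not concentrated.

\begin{lemma}\label{lem:kl}
Let $\pi$ be a finitely supported prior on a convex set $\Gamma$, let $\theta_0\in\Gamma$, and let $\phi$ be a real number with $3\le\phi\le\Lambda_{\theta_0,\delta}(m)$. Then
\[
\KL(P_\pi^{8m}\|P_{\theta_0}^{8m})\ge\frac{\phi-3}2\Big(\frac{\EE_\pi\|\theta-\theta_0\|^2}{\delta^2}-1\Big)-1.
\]
\end{lemma}

\begin{proof}
Translate so that $\theta_0=0$, and work in the finite-dimensional span of the support. For $j\ge0$ let $A_j$ be the set of support points $v$ with $2^j\le\|v\|^2/\delta^2<2^{j+1}$. Let $T_j=\{2^{j/2}\delta v/\|v\|:v\in A_j\}$. By convexity $T_j\subset2^{j/2}S(0,\delta)$, so \ref{F2} gives $\Lambda_{T_j}(m)\ge2^j\phi$.

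For nonempty $A_j$, let $Q_j$ be the function given by Lemma~\ref{lem:cert} for the set $\sqrt m\,T_j$. Put
\[
H=\tfrac12+\sum_j2^{-j-2}Q_j,\qquad\text{so that}\quad\EE H(W)\le1.
\]
By \eqref{eq:complex} and \ref{F5}, the divergence is at least $\int\EE\log H(2\sqrt m\,v+W)\,d\pi(v)$.

If $v\in A_j$, then $2\sqrt m\,v$ is a point of $\sqrt m\,T_j$ multiplied by some $\lambda\ge2$. By \eqref{eq:degree} with $t=\log2$, one of the terms $|p_k|^2$ of $Q_j$ is at least $\frac14\exp(2^j\phi)$ at this point. Applying Lemma~\ref{lem:ball} to $p_k$ gives
\[
\EE\log H(2\sqrt m\,v+W)\ge2^j\phi-(j+4)\log2\ge2^j(\phi-3)\ge\frac{\phi-3}2\cdot\frac{\|v\|^2}{\delta^2}.
\]
If $\|v\|<\delta$, we use $\log H\ge-1$. In both cases the integrand is at least $\frac{\phi-3}2(\|v\|^2/\delta^2-1)-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $n<n_\est$. It suffices to prove the bound with $n$ in place of $n_\est$. We have $R(\Gamma,n)>\epsilon^2$. By \ref{F4} there is a finitely supported prior $\pi$ whose Bayes risk $e=e_\pi$ satisfies
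\[
e(n)\ge\max\{\epsilon^2,\ R(\Gamma,n)/2\}.
\]

\medskip\noindent\textbf{Case (a): the posterior mean as the null. }
Every constant estimator has worst-case loss above $\epsilon^2$, so all slices $S(\theta_0,\delta)$ are nonempty and $\Lambda(m)\le m\delta^2$. This proves the claim when $m>n/16$. Assume now that $k:=8m\le n/2$ and that $\phi:=\Lambda(m)\ge3$.

After a translation we may assume $0\in\Gamma$, so that $\Gamma/\sqrt2\subset\Gamma$. Then
\[
e(n/2)\le R(\Gamma,n/2)=2R(\Gamma/\sqrt2,n)\le2R(\Gamma,n)\le4e(n).
\]
The interval $[n/2,n]$ contains $\lfloor n/(2k)\rfloor\ge n/(4k)$ intervals of length $k$ with disjoint interiors. One of them, $[t,t+k]$, therefore satisfies
\[
e(t)-e(t+k)\le\frac{12k}n\,e(n).
\]

Draw $\theta\sim\pi$ and observe $t$ samples. Let $\pi_t$ be the posterior and $f_t$ its mean. Convexity gives $f_t\in\Gamma$. The conditional information about $\theta$ in $k$ further samples is $\frac12\int_t^{t+k}e(s)\,ds$. Applying the second identity in \ref{F3} to $\pi_t$ and $f_t$ and averaging, we get
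\[
\EE\,\KL(P^k_{\pi_t}\|P^k_{f_t})=\frac k2e(t)-\frac12\int_t^{t+k}e(s)\,ds\le\frac k2\big(e(t)-e(t+k)\big)\le\frac{384m^2}n\,e(n).
\]
On the other hand, Lemma~\ref{lem:kl} applies to every realization of $(\pi_t,f_t)$, and the average of $\EE_{\pi_t}\|\theta-f_t\|^2$ is $e(t)\ge e(n)$. Hence
\[
\frac{\phi-3}2\Big(\frac{e(n)}{\delta^2}-1\Big)\le1+\frac{384m^2}n\,e(n).
\]
Since $\delta^2/e(n)\le\rho^2$, this gives $\phi\le(3+768m^2\delta^2/n)/(1-\rho^2)$.

\medskip\noindent\textbf{Cases (b) and (c), first step: a sub-Gaussian vector in $\Gamma$. }
We construct a random vector $U\in\Gamma$ with the same law as $-U$ such that
\begin{equation}\label{eq:U}
\EE\|U\|^2\ge(1+\kappa)\delta^2,\qquad\EE e^{\ip aU}\le\exp\Big(\frac{L^2\|a\|^2}{2n}\Big)\quad\text{for all }a\in\ell_2,
\end{equation}
where $\kappa>0$ and $L$ depend only on $\rho$. As $U$ is bounded, it is enough to consider finitely supported $a$.

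Draw $y\sim P^n_\pi$. Given $y$, draw $\theta^{(1)},\theta^{(2)},\dots$ independently from the posterior. Each pair $(\theta^{(l)},y)$ has the law of a parameter and its observation. Therefore each $G^{(l)}=y-\sqrt n\,\theta^{(l)}$ is standard Gaussian, although these vectors are dependent.

In case (b) take
\[
U=\frac{\theta^{(1)}-\theta^{(2)}}2=\frac{G^{(2)}-G^{(1)}}{2\sqrt n}.
\]
It lies in $\Gamma$, is symmetric, and has $\EE\|U\|^2=e(n)/2$. By Cauchy--Schwarz, \eqref{eq:U} holds with $L=1$ and $1+\kappa=1/(2\rho^2)$.

In case (c) choose an integer $L\ge2$ with $1+\kappa:=(1-1/L)/\rho^2>1$. For each coordinate $i$, let $c_i$ be the point of the interval $[\min_{l\le L}\theta_i^{(l)},\max_{l\le L}\theta_i^{(l)}]$ closest to $0$. Put $U_i=\xi_i(\theta^{(1)}_i-c_i)$, where the $\xi_i$ are independent fair signs, independent of everything else.

We have $|U_i|\le|\theta^{(1)}_i|$, so $U$ is an average of sign changes of $\theta^{(1)}$ and belongs to $\Gamma$. Let $\bar\theta$ be the average of the $L$ draws. By exchangeability,
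\[
\EE\|U\|^2=\frac1L\sum_{l\le L}\EE\|\theta^{(l)}-c\|^2\ge\frac1L\sum_{l\le L}\EE\|\theta^{(l)}-\bar\theta\|^2=\Big(1-\frac1L\Big)e(n).
\]
Also, $|U_i|$ is at most the length of the interval, which is at most $n^{-1/2}\sum_{l\le L}|G_i^{(l)}|$. Averaging over the signs and using the monotonicity of $\cosh$, we obtain
\[
\EE e^{\ip aU}\le\EE\prod_{l\le L}\exp\Big(n^{-1/2}\sum_ia_i\xi_i|G^{(l)}_i|\Big)\le\exp\Big(\frac{L^2\|a\|^2}{2n}\Big).
\]
The last step is H\"older's inequality, since $(\xi_i|G_i^{(l)}|)_i$ is standard Gaussian for each $l$.

\medskip\noindent\textbf{Cases (b) and (c), second step: passing to the slice. }
There is $\lambda\ge1$ with $\PP(\|U\|^2\ge\lambda\delta^2)\ge e^{-\lambda/\kappa}$. Otherwise we would have $\EE\|U\|^2/\delta^2\le1+\int_1^\infty e^{-\lambda/\kappa}d\lambda<1+\kappa$.

Let $V$ have the law of $\delta U/\|U\|$ conditioned on $\|U\|^2\ge\lambda\delta^2$. It is symmetric and takes values in $S(0,\delta)$. By \eqref{eq:U},
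\[
\EE e^{\ip aV}=\EE\cosh\ip aV\le e^{\lambda/\kappa}\,\EE\cosh\frac{\ip aU}{\sqrt\lambda}\le\exp\Big(\frac\lambda\kappa+\frac{L^2\|a\|^2}{2\lambda n}\Big).
\]
Take $a=\lambda mV'$, where $V'$ is an independent copy of $V$. Together with \ref{F2} this gives
\[
\Lambda(m)\le\frac{\Lambda(\lambda m)}\lambda\le\frac1\kappa+\frac{L^2m^2\delta^2}{2n}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}\label{app:second}

Replacing $T$ by $\sqrt n\,T$, we assume $n=1$. Let $\Pi$ be the projection onto the first $D'$ coordinates. By compactness, $\sup_{v\in T}\|v-\Pi v\|\le1$ for large $D'$, and then $\Lambda_{\Pi T}(1)\ge\Lambda_T(1)-1$. So we may assume $D<\infty$.

Choose $t>0$ and $s\in(0,1)$, depending only on $\eta$, with $2e^{4t}/(1-s)=2+\eta$. Write $\Lambda=\Lambda_T(1)$ and $\alpha=(1-e^{-t})^{-2}e^{-\Lambda}$. We may assume $\alpha<\beta:=t^2/(1+t^2)$, since otherwise the test that always rejects will do. With $Q$ from Lemma~\ref{lem:cert}, define the randomized test
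\[
\psi(y)=\PP\Big(Q\big((y+iG')/\sqrt2\big)\ge1/\alpha\Big).
\]
By Markov's inequality, $\EE\psi(G)\le\alpha$.

Let $v\in T$ and $\lambda\ge e^{2t}$. By \eqref{eq:degree} there is $k$ with $|p_k(\lambda v)|\ge e^{kt}\alpha^{-1/2}$. By Lemma~\ref{lem:ball}, $Q(\lambda v+W)\ge1/\alpha$ with probability at least $\beta$. In view of \eqref{eq:complex}, this says
\[
\EE\psi(\sqrt2\,\lambda v+G)\ge\beta.
\]

It remains to raise the power from $\beta$ to $1-\delta$. Take $u$ and $g$ from Lemma~\ref{lem:smooth}, put $\tau=C_\beta+\delta^{-1/2}$, and reject when $g(Y)\ge-\tau$.

Suppose $Y=\sqrt{2+\eta}\,\lambda'v+G$ with $\lambda'\ge1$. Its mean is $\sqrt2\,\lambda v/\sqrt{1-s}$ with $\lambda=e^{2t}\lambda'$, so $\EE g(Y)\ge-C_\beta$. By \ref{F6} and Chebyshev's inequality the power is at least $1-\delta$. Under the null, Markov's inequality gives
\[
\PP(g(G)\ge-\tau)=\PP\big(u(G)\ge\Phi(-\tau/\sqrt s)\big)\le\frac{\alpha}{\Phi(-\tau/\sqrt s)}=C(\eta,\delta)\,e^{-\Lambda}.\tag*{\qed}
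\]

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

Let $\mu$ be a finitely supported prior on $T$, and put $K_\mu(n)=\KL(P^n_\mu\|P^n_0)$. By \ref{F3}, $K_\mu(n)=\frac12\int_0^n(\epsilon^2-e_\mu(t))\,dt$. The integrand is nonnegative and non-decreasing, so
\begin{equation}\label{eq:area}
K_\mu(n)\le\frac n2\big(\epsilon^2-e_\mu(n)\big)\le K_\mu(2n)\le\log\iint e^{2n\ip v{v'}}d\mu\,d\mu.
\end{equation}
Now work in the span of the support of $\mu$, and take $F$ from Lemma~\ref{lem:cert} for the set $\sqrt{n/2}\;\mathrm{supp}\,\mu$. By \eqref{eq:complex}, \ref{F5} and Lemma~\ref{lem:ball},
\[
K_\mu(n)\ge\int\EE\log\big|F(\sqrt{n/2}\,v+W)\big|^2d\mu(v)\ge\Lambda_{\mathrm{supp}\,\mu}(n/2)\ge\Lambda_T(n/2).
\]
Taking the infimum over $\mu$ in \eqref{eq:area} and using \ref{F4} proves \eqref{eq:sandwich}.

For the second claim let $T=S(\theta_0,\epsilon)$. If $T$ is empty, both sides vanish. If a test exists with $n$ samples, then $\Lambda_T(n)\ge\log(9/4)>1/2$ by \ref{F1}, and \eqref{eq:sandwich} gives $2n\Delta(2n)\ge1$.

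Conversely, suppose $n\Delta(n)\ge1$. Then $\Lambda_T(2An)\ge A/2$ for all $A\ge1$, by \eqref{eq:sandwich} and \ref{F2}. For a large universal $A$, Theorem~\ref{thm:second} gives a test with $6An$ samples and both errors at most $1/4$ against $\{\lambda v:v\in T,\ \lambda\ge1\}$. By convexity this set contains the whole alternative, translated by $-\theta_0$.\qed

\section{Analysis of LFHT}\label{app:lfht}

\subsection{Proof of Theorem~\ref{thm:ts}}\label{app:ts}

\textbf{Part (a). } Suppose we have $n'$ samples from each of two sources. Use $n$ from each as the simulated data $X,Y$. From the rest of each source form $J=\lfloor(n'-n)/m\rfloor$ batches of size $m$. Note that $J\ge256$ and $J\ge n'/(2m)$.

For each $j\le J$, pick one of the two sources by a fair coin and give its $j$-th batch to the LFHT test as $Z$. Reject $\theta^1=\theta^2$ if the test names the chosen source at least $9J/16$ times.

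If $\theta^1=\theta^2$, the answers are independent of the coins, so the count is $\mathrm{Bin}(J,1/2)$. By Hoeffding's inequality the level is at most $e^{-J/128}\le e^{-n'/(256m)}$.

Under the alternative, conditionally on $X,Y$, the count is $\mathrm{Bin}(J,q)$, where $\EE q\ge3/4$. Hence $\PP(q\ge5/8)\ge1/3$, and the power is at least $(1-e^{-J/128})/3>1/4$.

\medskip\noindent\textbf{Part (b). } Take a two-sample test with $n$ samples, power $1/4$ and level at most $2e^{-C_0n/m}$. Since $\Gamma$ is compact, replacing all coordinates beyond $D'$ by pure noise changes its rejection probabilities by $o(1)$ uniformly as $D'\to\infty$. So there is a test depending on finitely many coordinates with power at least $1/5$ and level at most $\alpha=3e^{-C_0n/m}$. We keep only those coordinates.

Apply Lemma~\ref{lem:smooth} to this test with $s=1/2$, and write $h(a,b)=\EE g(\sqrt{2n}\,(a,b)+G)$. For every admissible pair $\theta^1,\theta^2$,
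\[
\gamma:=h(\theta^1,\theta^2)-h(\theta^1,\theta^1)\ge-\frac{\Phi^{-1}(2\alpha)}{\sqrt2}-C_{1/5}-\sqrt2\ge12\sqrt{n/m}
\]
if $C_0$ is large enough. Here we used $n/m\ge1$ and $-\Phi^{-1}(x)\sim\sqrt{2\log(1/x)}$ as $x\to0$.

Let $J=\lceil2\sqrt{n/m}\,\rceil\le3\sqrt{n/m}$. Let $\bar X'$ be the mean of $2n$ of the samples $X$, and $\bar X$ the mean of the other $8n$. Let $\bar Y$ be the mean of $8n$ of the samples $Y$, and $\bar Z$ the mean of all $m$ samples $Z$. For $1\le j\le J$ put
\[
B_j^+=\frac{(J-j)\bar X+(j-1)\bar Y+\bar Z}J,\qquad B_j^-=\frac{(J-j+1)\bar X+j\bar Y-\bar Z}J.
\]
Each of these is Gaussian with covariance $\sigma^2I$ for a known $\sigma^2\le\frac2{8n}+\frac1{J^2m}\le\frac1{2n}$. Add independent noise to make each covariance exactly $I/(2n)$.

Write $w_j=\theta^1+\frac jJ(\theta^2-\theta^1)$. If $\theta=\theta^2$, the means of $B^+_j$ and $B_j^-$ are $w_j$ and $w_{j-1}$. If $\theta=\theta^1$, the two means are exchanged. Consider the statistic
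\[
M=\frac1J\sum_{j=1}^J\Big[g\big(\sqrt{2n}\,(\bar X',B_j^+)\big)-g\big(\sqrt{2n}\,(\bar X',B_j^-)\big)\Big].
\]
Its expectation telescopes to $\gamma/J\ge4$ if $\theta=\theta^2$, and to $-\gamma/J\le-4$ if $\theta=\theta^1$. Every argument of $g$ is Gaussian with identity covariance. By \ref{F6} and Minkowski's inequality, the standard deviation of $M$ is at most $2$. By Chebyshev's inequality, the sign of $M$ identifies $\theta$ with error at most $1/4$.\qed

\subsection{Proofs of Theorem~\ref{thm:lfht} and Corollary~\ref{cor:lfht}}\label{app:region}

Throughout, $k=\min(m,n)$.

\begin{proof}[Proof of Theorem~\ref{thm:lfht}]
\textbf{Part (a). } Fix $\theta_0$ with a nonempty slice, and write $\Lambda=\Lambda_{\theta_0,\epsilon}$. We show that
\begin{equation}\label{eq:nec}
\Lambda(1024n)\ge n/k.
\end{equation}
By \eqref{eq:sandwich}, this implies $\Delta_{\theta_0,\epsilon}(2048n)\ge1/(1024k)$, as required.

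Suppose $m\le n$. A two-sample test yields a test of $\theta=\theta_0$, because the second sample can be simulated. So \ref{F1} gives $\calE(n')\le\Lambda(n')+\log16$. Theorem~\ref{thm:ts}(a) with $n'=1024n$ then gives $\Lambda(1024n)\ge4n/m-\log16\ge n/m$.

Suppose $m>n$. Let $\mu$ attain $\Lambda(n)$ and draw $v\sim\mu$. Compare $(\theta^1,\theta^2)=(\theta_0,\theta_0+v)$ with $(\theta^1,\theta^2)=(\theta_0+v,\theta_0)$, taking $\theta=\theta_0$ in both cases. The sample $Z$ carries no information. Hence feasibility forces
\[
\tfrac12\le\TV(P^n_0\otimes P^n_\mu,\ P^n_\mu\otimes P^n_0)\le2\,\TV(P_\mu^n,P_0^n)\le\sqrt{e^{\Lambda(n)}-1}.
\]
Thus $\Lambda(n)\ge\log(5/4)$, and $\Lambda(5n)\ge1$ by \ref{F2}. This proves \eqref{eq:nec}.

\medskip\noindent\textbf{Part (b). } Write $\Lambda=\Lambda_{0,\epsilon/2}$. By \eqref{eq:sandwich} and \ref{F2}, $\Lambda(2An)\ge An/(2k)$ for all $A\ge1$.

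Consider the two-sample problem with $n'=3An$ samples from each source. Half the difference of the two sample means is equivalent to $6An$ samples with mean $v=(\theta^1-\theta^2)/2$. Under the null, $v=0$. Under the alternative, $v\in\Gamma$ and $\|v\|\ge\epsilon/2$. Theorem~\ref{thm:second} with $\eta=1$ therefore gives a universal $C_1$ such that
\[
\calE(n')\ge\frac{An}{2k}-C_1.
\]
Take $A=4\max(C_0,C_1)$ and $m'=12C_0k$. Then $m'\le n'$ and $\calE(n')\ge An/(4k)=C_0n'/m'$. By Theorem~\ref{thm:ts}(b), the pair $(12C_0k,\,30An)$ is feasible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lfht}]
Since $N>0$, the slices at radius $\epsilon$ are nonempty. Then \eqref{eq:nec} and $\Lambda_{\theta_0,\epsilon}(t)\le t\epsilon^2$ give $k\gtrsim\epsilon^{-2}$.

Apply case (a) of Proposition~\ref{prop:key} at accuracy $\sqrt2\epsilon$ with $\rho=1/\sqrt2$. Combined with \eqref{eq:nec} and \ref{F2}, it gives a universal $C\ge1$ such that for all $A\ge1$,
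\[
\frac{An}k\le\inf_{\theta_0}\Lambda_{\theta_0,\epsilon}(1024An)\le C\Big(1+\frac{A^2n^2\epsilon^2}N\Big).
\]
Taking $A=2C$ and using $n/k\ge1$ gives $kn\gtrsim N/\epsilon^2$. This contains both remaining bounds.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:example}}\label{app:example}

Let $\xi\sim\calN(0,1)$, and for $\tau\ge0$ let $h_\tau(x)=(|x|-\tau)_+^2$. We need two estimates.

First, $M(x)=\EE h_\tau(x+\xi)-\EE h_\tau(\xi)$ is even and vanishes at $0$. Its second derivative $2\PP(|x+\xi|>\tau)$ is nonnegative, and is at least $1$ when $|x|\ge\tau$. Hence
\[
M(x)\ge\tfrac12(|x|-\tau)_+^2\ge\tfrac12x^2-\tau|x|.
\]
Second, $h_\tau(\xi)\le\xi^2\mathbf 1\{|\xi|>\tau\}$. So for $0<A\le1/8$,
\[
\log\EE e^{Ah_\tau(\xi)}-A\,\EE h_\tau(\xi)\le\frac{A^2}2\,\EE\big[\xi^4e^{\xi^2/8}\mathbf 1\{|\xi|>\tau\}\big]\lesssim A^2e^{-\tau^2/4}.
\]

Put $d=4/(\sqrt n\,\epsilon^2)$ and $\tau_i=i/d$, so that $\sum_{i\ge1}e^{-\tau_i^2/4}\lesssim d$. Let $\mu$ be a finitely supported prior on $S(0,\epsilon)$. Apply \ref{F5} with $H(y)$ proportional to $\exp(A\sum_{i\le D'}h_{\tau_i}(y_i))$, and let $D'\to\infty$. Since $\|v\|=\epsilon$ and $\sum_ii|v_i|\le1$ on the slice,
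\[
K_\mu(n)\ge A\Big(\frac{n\epsilon^2}2-\frac{\sqrt n}d\Big)-CA^2d=\frac{An\epsilon^2}4-CA^2d.
\]
Optimizing over $A\le1/8$ gives $K_\mu(n)\gtrsim\min(n\epsilon^2,\,n^2\epsilon^4/d)\asymp\min(n\epsilon^2,\,n^{5/2}\epsilon^6)$. By \eqref{eq:area} and \ref{F4}, $\Delta_{0,\epsilon}(n)\gtrsim\min(\epsilon^2,n^{3/2}\epsilon^6)$.

By Theorem~\ref{thm:lfht}(b), it therefore suffices that $k=\min(m,n)$ satisfies $k\gtrsim\epsilon^{-2}$ and $kn^{3/2}\gtrsim\epsilon^{-6}$. For $\epsilon\le1$ both conditions follow from \eqref{eq:region}.\qed

\end{document}
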